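\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Full Virasoro symmetry of extended Toda hierarchies]{The full Virasoro symmetry of the strongly coupled, bigraded and multicomponent extended Toda hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
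The known additional symmetries of the extended Toda hierarchy, and of its strongly coupled and bigraded versions, form one half of the Virasoro algebra. We construct the other half. More generally, every rational vector field in the spectral parameter gives a symmetry of the extended bigraded multicomponent Toda hierarchy over any finite-dimensional commutative algebra. After negative Toda flows and negative logarithmic flows are adjoined, these symmetries act on the tau-function by explicit linear operators of second order, with central charge zero. In the original times alone, no quadratic operator $L_{-2}$ exists. These results answer a question of Bakalov and Wheeless.
\end{abstract}

\maketitle

{\small\noindent{\bf Mathematics Subject Classifications (2010)}: 37K10, 37K30, 17B68.}

\section{Introduction}

Adding logarithmic flows to the Toda lattice produces the extended Toda hierarchy (ETH) \cite{CDZ}, the integrable system behind the Gromov--Witten invariants of $\C P^1$. Its generalizations include the extended bigraded Toda hierarchy (EBTH) \cite{C}, the extended multicomponent Toda hierarchy (EMTH) \cite{EMTH}, the extended $Z_N$-Toda hierarchy \cite{EZTH} and the strongly coupled extended Toda hierarchy (SCETH) \cite{Li}.

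Additional symmetries go back to Orlov and Schulman \cite{OS}, and their action on tau-functions is described in \cite{ASvM}. Dubrovin and Zhang \cite{DZ} proved that certain operators $L_p$, $p\ge-1$, are symmetries of the ETH. Bakalov and Wheeless \cite{BW} extended this to the EBTH, and Li \cite{Li} treated the SCETH. In each case the range is $p\ge -1$. Section 5 of \cite{BW} asks whether the representation extends to the whole Virasoro algebra. The authors expect that it does once their reduction $t_{nk}=\bar t_{nm}$ is dropped.

We work with a hierarchy that contains all the systems above, and prove the following.
\begin{enumerate}
\item Every rational vector field $\xi(\la)\p_\la$ gives a symmetry, and these symmetries obey the bracket of vector fields (Theorem \ref{thm:sym}). The fields $\la^{p+1}\p_\la$ give all modes $p\in\Z$. If $\xi$ has a finite pole, the symmetry cannot be expressed through the dressing operators, so it differs from the known ones (Proposition \ref{prop:new}).
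\item Every solution extends to a larger hierarchy with negative Toda flows and negative logarithmic flows (Theorem \ref{thm:exist}). On its tau-function all these symmetries act by explicit second order operators (Theorem \ref{thm:tau}). For the ETH and $p\ge-1$ they restrict to the operators of \cite{DZ}. For the EMTH we know of no earlier such formula even when $p\ge-1$.
\item Dropping the reduction is not enough. No extension by quadratic operators exists in the original times (Theorem \ref{thm:nogo}).
\end{enumerate}

The closest earlier work on negative modes is that of Aratyn, Gomes, Nissimov and Pacheva \cite{AGNP}. They built negative flows and a full centerless Virasoro algebra from eigenfunctions at $\la=0$ for constrained KP hierarchies, which have no logarithmic flows. We borrow the idea of adjoining such eigenfunctions. Our treatment of logarithmic flows as vector fields $\la^j\p_x$ follows Takasaki \cite{T}. The Virasoro action on the Sato Grassmannian is classical \cite{GO}, and the cancellation of central terms by the residue theorem is familiar from conformal field theory. Full Virasoro actions on logarithmically twisted Fock spaces appear in \cite{BS} in the setting of vertex algebras.

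Section 2 fixes the hierarchy, and Section 3 completes it by negative flows. The symmetries are constructed in Section 4, and their action on tau-functions in Section 5. Section 6 shows that new times are needed.

\section{Extended bigraded multicomponent Toda hierarchy}

Fix $\ep>0$ and positive integers $k,m,N$, and put $n=k+m$. Let $A$ be a finite-dimensional commutative unital $\C$-algebra. Put $R=C^\infty(\mathbb R,A)$ and $(\sigma f)(x)=f(x+\ep)$. Difference operators $B=\sum B_i\La^i$ have coefficients in $M_N(R)$, with $\La B_i=\sigma(B_i)\La$. Their parts with $i\ge0$ and $i<0$ are written $B_+$ and $B_-$. The Lax operator is
\begin{equation}\label{L}
L=\La^k+u_{k-1}\La^{k-1}+\dots+u_{-m}\La^{-m}=P\La^kP^{-1}=\bar P\La^{-m}\bar P^{-1},
\end{equation}
with dressing operators
\[
P=I+\sum_{j\ge1}\omega_j\La^{-j},\qquad \bar P=\sum_{j\ge0}\bar\omega_j\La^j ,
\]
where $u_{-m}$ and $\bar\omega_0$ are invertible. Put $\log L=\frac\ep2(\bar P_x\bar P^{-1}-P_xP^{-1})$. Let $\Gamma_+,\Gamma_-$ be two copies of $\{1,\dots,N\}$, and let $E_\ga$ be the corresponding diagonal matrix units.

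\begin{definition}
The extended bigraded multicomponent Toda hierarchy is the system
\begin{equation}\label{old}
\p_yP=-(G_y)_-P,\qquad \p_y\bar P=(G_y)_+\bar P,
\end{equation}
where $y$ runs over the times $t_{\ga,j}$, $x_j$ $(j\ge1)$ and
\[
G_{t_{\ga,j}}=\begin{cases}PE_\ga\La^jP^{-1},&\ga\in\Gamma_+,\\ -\bar PE_\ga\La^{-j}\bar P^{-1},&\ga\in\Gamma_-,\end{cases}
\qquad G_{x_j}=\frac2\ep L^j\log L .
\]
Solutions are formal power series in the times.
\end{definition}

Up to linear changes of times, $A=\C$, $N=1$ gives the EBTH. The case $A=\C$, $k=m=1$ gives the EMTH, whose constant diagonal rescalings we omit. For $k=m=N=1$ we obtain the SCETH when $A=S_2=\C[g]/(g^2-1)$, and the $Z_r$-Toda hierarchy when $A=\C[g]/(g^r)$. Since $S_2\cong\C\oplus\C$, the SCETH is a pair of copies of the ETH.

A \emph{fundamental solution} at $a\in\C$ is an $N\times nN$ matrix $\Phi_a$ over $R[[\la-a]]$ such that $L\Phi_a=\la\Phi_a$ and the Casorati matrix
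\[
(\sigma^i\phi_a)_{-m\le i<k},\qquad \phi_a:=\Phi_a|_{\la=a},
\]
is invertible.

\begin{lemma}\label{lem:exist}
Every $L=\La^k+\dots+u_{-m}\La^{-m}$ with $u_{-m}$ invertible has dressing operators, and has a fundamental solution at every $a\in\C$.
\end{lemma}

\begin{proof}
For $h>0$ and smooth $g$, the equations
\begin{equation}\label{diffeq}
f(x+h)-f(x)=g(x),\qquad f(x+h)=g(x)f(x)
\end{equation}
have smooth solutions, where in the second $f$ and $g$ take values in $GL_d(A)$. Indeed, take $f=0$, respectively $f=I$, near $x=0$, and $f(x)=g(x-h)$ near $x=h$. Interpolate smoothly, using that $GL_d(A)$ is connected, and extend by the recursion.

The $\omega_j$ are found successively from equations of the first type. The coefficient $\bar\omega_0$ solves one of the second type, and then the $\bar\omega_0^{-1}\bar\omega_j$ solve equations of the first type.

For $F=(\sigma^i\Phi_a)_{-m\le i<k}$, the equation $L\Phi_a=\la\Phi_a$ reads $\sigma F=\Omega(\la)F$, with an invertible block companion matrix $\Omega$. Solve $\sigma F_0=\Omega(a)F_0$ and put $F=F_0(I+\sum_{j\ge1}F_j(\la-a)^j)$. The $F_j$ again obey equations of the first type.
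\end{proof}

\section{Completed extended Toda hierarchy}

Fix a finite set $S\subset\C$ and put $\cO=\C[\la,(\la-a)^{-1}:a\in S]$. A prime will denote $\p_\la$. For each $a\in S$ take an index set $\Gamma_a$ with $nN$ elements, and let $\Gamma$ be the disjoint union of the blocks $\Gamma_+$, $\Gamma_-$, $\Gamma_a$. Consider the spaces of row vectors
\[
H=\bigoplus_{\ga\in\Gamma}R((z^{-1}))=H_+\oplus H_-,\qquad H_+=\bigoplus_\ga R[z],\quad H_-=\bigoplus_\ga z^{-1}R[[z^{-1}]].
\]
The $H_+$-component of a vector is called its polynomial part, and $E_\ga$ now denotes the projection onto the $\ga$-th entry. Define diagonal operators $\la$ and $\kappa$ by
\[
\begin{array}{c|ccc}
 &\Gamma_+&\Gamma_-&\Gamma_a\\ \hline
\la&z^k&z^m&a+z^{-1}\\
\kappa&1&-1&0
\end{array}
\]
Then $\cO$ acts on $H$, and we let $\La$ act as $z^\kappa\sigma$.

Let $\bP=I+\sum\omega_jz^{-j}$ and $\bar\bP=\sum\bar\omega_jz^{-j}$ be the symbols of $P$ and $\bar P$. Together with fundamental solutions they form the \emph{wave matrix}
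\begin{equation}\label{Psi}
\Psi=\big(\,\bP\ \big|\ z^{-1}\bar\bP\ \big|\ (z^{-1}\Phi_a)_{a\in S}\big).
\end{equation}
It has $N$ rows in $H$ and satisfies $L\Psi=\la\Psi$.

\begin{definition}
An $R$-submodule $W\subset H$ is \emph{admissible} if $H=W\oplus H_-$, $\cO W\subset W$ and $\La W=W$. The projection onto $H_-$ along $W$ is denoted by $\pi$. It is applied to matrices row by row.
\end{definition}

\begin{lemma}\label{lem:W}
Wave matrices correspond bijectively to admissible modules. The module $W$ is spanned over $R$ by the rows of $f\La^i\Psi$, with $f\in\cO$ and $i\in\Z$. The matrix $\Psi$ is the only one with rows in $W$ and polynomial part $(I|0|0)$.
\end{lemma}

\begin{proof}
Given $\Psi$, let $W^0$ be the span of the rows of all $\La^i\Psi$. For $i\ge0$ the polynomial part of $\La^i\Psi$ lies in the block $\Gamma_+$ and has leading term $z^iI$. For $i<0$ it lies in $\Gamma_-$ and has leading term $z^{-i-1}\sigma^i\bar\omega_0$. So these rows project to a basis of the $\Gamma_\pm$ blocks of $H_+$.

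The extreme coefficients of $L-a$ are invertible. Hence each finite difference operator has the form $D_0+D_1(L-a)$, where $D_0$ involves only $\La^i$ with $-m\le i<k$. By partial fractions, $W$ is therefore spanned by $W^0$ and the rows of
\[
(\la-a)^{-j}\La^i\Psi,\qquad a\in S,\quad j\ge1,\quad -m\le i<k .
\]
The polynomial part of this matrix lies in $\Gamma_a$ and has leading term $z^{j-1}\sigma^i\phi_a$. Since the Casorati matrix is invertible, our generators project to a basis of $H_+$. Thus $W$ is admissible.

Conversely, let $W$ be admissible. Let $\Psi$ and $\Psi^-$ have rows in $W$ and polynomial parts $(I|0|0)$ and $(0|I|0)$. Define $\bP,\bar\bP,\Phi_a$ by \eqref{Psi}. The polynomial part of $\La\Psi^-$ is $(c|0|0)$ for some $c\in M_N(R)$, so $\La\Psi^-=c\Psi$. The block $\Gamma_-$ gives $c\bar\omega_0=I$, so $\bar\omega_0$ is invertible.

As above, $W^0$ then consists of all elements of $W$ with no polynomial part in the blocks $\Gamma_a$. The rows of $\la\Psi$ are such elements. Hence $\la\Psi=L\Psi$ for a finite difference operator $L$, and the leading terms show that $L$ has the form \eqref{L}.

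Finally, let $c\in R^{nN}$, and take $w\in W$ whose polynomial part is $c$, placed in $\Gamma_a$. Then $(\la-a)w\in W^0$, say $(\la-a)w=D\Psi$ with $D$ a row of difference operators. The block $\Gamma_a$ gives $c=D\phi_a=D_0\phi_a$. So the Casorati matrix is invertible, and $\Psi$ is a wave matrix. Its module lies in $W$ and is complementary to $H_-$, so it equals $W$.
\end{proof}

This proof is algebraic. It remains valid when nilpotent parameters are adjoined to $R$, and the letters $s,s_1,s_2$ will denote parameters of square zero. When the coefficients are power series in the times, $H$ means the power series with coefficients in $H$, and spans are completed. Statements are then checked modulo monomial ideals of finite codimension.

Call an operator $X$ on $H$ \emph{compatible} if it commutes with $\La$ and $[X,R\otimes\cO]\subset R\otimes\cO$.

\begin{lemma}\label{lem:def}
If $W$ is admissible and $X$ is compatible, then $(1-sX)W$ is admissible, with wave matrix $\Psi-s\,\pi(X\Psi)$.
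\end{lemma}

\begin{proof}
The operator $1-sX$ commutes with $\La$, normalizes $(R\otimes\cO)[s]$ and equals $1$ modulo $s$. This gives admissibility. The matrix
\[
(1-sX)\big(\Psi+s(1-\pi)X\Psi\big)=\Psi-s\,\pi(X\Psi)
\]
has rows in the new module and has the required polynomial part.
\end{proof}

Introduce times $t_{\ga,j}$ for all $\ga\in\Gamma$, $j\ge1$. Introduce also a time $x_b$ for each function $b=\la^j$ or $b=(\la-a)^{-j}$, $j\ge1$, and write $x_{\la^j}=x_j$. Put
\[
T=\sum_{\ga,j}t_{\ga,j}z^jE_\ga,\qquad Y=x+\sum_bx_b\,b(\la).
\]

\begin{definition}
The completed extended Toda hierarchy (CETH) is the system
\begin{equation}\label{CETH}
\p_{t_{\ga,j}}\Psi=-\pi(z^jE_\ga\Psi),\qquad \p_{x_b}\Psi=\pi(b\,\p_x\Psi)
\end{equation}
for a wave matrix $\Psi$. The times attached to points of $S$ are called \emph{negative}.
\end{definition}

\begin{theorem}\label{thm:exist}
For each initial admissible module $W(0)$ the CETH has exactly one solution. Its module is
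\begin{equation}\label{U}
W=U\,W(0),\qquad U=\exp\big(-T+(Y-x)\p_x\big).
\end{equation}
The flows of the times in \eqref{old} act on $P,\bar P$ by \eqref{old}. Every solution of \eqref{old} is the restriction of a solution of the CETH to zero negative times.
\end{theorem}

\begin{proof}
The operator $U$ commutes with $\La$ and equals $1$ at zero times. It normalizes the ring of power series with coefficients in $R\otimes\cO$, because
\[
UfU^{-1}=\sum_{r\ge0}(Y-x)^r\p_x^rf/r!.
\]
So $UW(0)$ is admissible. Adding $s$ to $t_{\ga,j}$ or to $x_b$ multiplies $U$ by $1-sz^jE_\ga$ or by $1+sb\p_x$. Lemma \ref{lem:def} now gives \eqref{CETH}. Uniqueness holds because \eqref{CETH} determines the Taylor coefficients recursively.

Suppose that a matrix $f$ has no polynomial part in the blocks $\Gamma_a$. Write its first two blocks as the symbol of $GP$ and $z^{-1}$ times the symbol of $\bar G\bar P$. Then $(1-\pi)f=(G_++\bar G_-)\Psi$. Thus the variation $\delta\Psi=-\pi f$ means
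\begin{equation}\label{split}
\delta P=-(G-\bar G)_-P,\qquad \delta\bar P=(G-\bar G)_+\bar P .
\end{equation}
For $f=z^jE_\ga\Psi$ with $\ga\in\Gamma_\pm$, we have $G-\bar G=G_{t_{\ga,j}}$. For $f=-\la^j\p_x\Psi$ we have $G=-P_xP^{-1}L^j$ and $\bar G=-\bar P_x\bar P^{-1}L^j$, so $G-\bar G=G_{x_j}$. This gives \eqref{old}.

Given a solution of \eqref{old}, choose fundamental solutions at zero times by Lemma \ref{lem:exist}, and solve the CETH. The restriction solves \eqref{old} with the same initial data, so it is the given solution.
\end{proof}

\subsection{The first negative logarithmic equation}
Any variation of $\Psi$ acts on $L$ by
\begin{equation}\label{dL}
(\delta L)\Psi=(\la-L)\,\delta\Psi .
\end{equation}
Take $b=(\la-a)^{-1}$. Let $B=\sum_{-m\le i<k}B_i\La^i$ be the unique operator with $B\phi_a=\p_x\phi_a$. Then $\p_{x_b}\Psi=(\la-a)^{-1}(\p_x-B)\Psi$, and therefore
\[
(\p_{x_b}L)(L-a)=L_x-[B,L].
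\]

\section{Virasoro symmetries of the completed extended Toda hierarchy}

For $\xi\in A\otimes\cO$, write $\xi\p_\la=v\p_z$ in each block. Thus $v=v^\xi=\xi/\la_z$ is diagonal. Define
\begin{equation}\label{X}
X_\xi=v\p_z+\frac12v_z+\frac{\kappa x}{\ep}\frac vz .
\end{equation}
The commutators of the first and last terms with $\La=z^\kappa\sigma$ cancel. Also $[X_\xi,f]=\xi f'$ for $f\in R\otimes\cO$. So $X_\xi$ is compatible. It is the Lie derivative on half-densities conjugated by $z^{\kappa x/\ep}$, and hence
\begin{equation}\label{XX}
[X_\xi,X_\eta]=X_{\xi\eta'-\xi'\eta}.
\end{equation}
The commutator of $X_\xi$ with the exponent in \eqref{U} commutes with that exponent. This gives the Orlov--Schulman operator
\begin{equation}\label{M}
M_\xi:=UX_\xi U^{-1}=v\p_z+\frac12v_z+v\Big(\frac{\kappa Y}{\ep z}+T_z\Big)-\xi Y'\p_x ,
\end{equation}
which is again compatible. We define the additional flows by
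\begin{equation}\label{add}
\p_\xi\Psi=-\pi(M_\xi\Psi).
\end{equation}

\begin{theorem}\label{thm:sym}
For every $\xi\in A\otimes\cO$, the flow $\p_\xi$ preserves wave matrices and commutes with all flows of the CETH. Moreover,
\[
[\p_\xi,\p_\eta]=\p_{\xi\eta'-\xi'\eta}.
\]
In particular, for $0\in S$, $c,d\in A$ and all $l,r\in\Z$,
\[
[\p_{c\la^l},\p_{d\la^r}]=(r-l)\,\p_{cd\la^{l+r-1}} .
\]
\end{theorem}

\begin{proof}
Let $\Psi$ be a solution. By Lemma \ref{lem:def}, $\Psi+s\p_\xi\Psi$ is the wave matrix of
\[
(1-sM_\xi)UW(0)=U(1-sX_\xi)W(0).
\]
The module $(1-sX_\xi)W(0)$ is admissible and does not depend on the times. By Theorem \ref{thm:exist}, $\Psi+s\p_\xi\Psi$ solves the CETH. This is the asserted commutativity.

Next, $\p_\xi\p_\eta\Psi$ is the coefficient of $s_1s_2$ in the wave matrix of $(1-s_2M_\eta)(1-s_1M_\xi)W$. We have
\[
(1-s_2M_\eta)(1-s_1M_\xi)=(1-s_1s_2[M_\xi,M_\eta])(1-s_1M_\xi)(1-s_2M_\eta).
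\]
Lemma \ref{lem:def} gives $[\p_\xi,\p_\eta]\Psi=-\pi([M_\xi,M_\eta]\Psi)$, and \eqref{XX} finishes the proof.
\end{proof}

Formula \eqref{add} contains no derivatives in the negative times, so we may set those times to zero. Each $\p_\xi$ is then a symmetry of the original hierarchy \eqref{old}, expressed through $P$, $\bar P$ and the $\Phi_a$. As $S$ is arbitrary, this covers every rational $\xi$.

To compare with the known flows, let $N=1$ and $\xi=\la^l$, $l\ge0$, and set the negative times to zero. The usual operators $M,\bar M$ act as $\p_\la$ on the wave functions $\bP z^{Y/\ep}e^{T}$ and $\bar\bP z^{-Y/\ep}e^{T}$. On these functions $M_\xi$ acts as $\xi(\p_\la-Y'\p_x)+\xi'/2$, plus a constant multiple of $\xi/\la$ in each block. The terms $\xi Y'\p_x$ and $\xi'/2$ are represented by the same operator in both blocks. By \eqref{split}, we obtain the flows of \cite{BW,Li},
\[
\p_\xi P=-\big((M-\bar M)L^l\big)_-P,\qquad \p_\xi\bar P=\big((M-\bar M)L^l\big)_+\bar P,
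\]
up to a Toda flow or a change of dressing operators that fixes $L$.

The simplest new flow has $\xi=(\la-a)^{-1}$. In the block $\Gamma_a$,
\[
X_\xi(z^{-1}\Phi_a)=z^{-1}\big(\xi\Phi_a'+\tfrac12\xi'\Phi_a\big).
\]
Let $B=\sum_{-m\le i<k}B_i\La^i$ satisfy $B\phi_a=\Phi_a'|_{\la=a}$. At zero times,
\[
\p_\xi\Psi=-\big(X_\xi-\tfrac12\xi'\big)\Psi+(\la-a)^{-1}B\Psi,\qquad
(\p_\xi L)(L-a)=1+[B,L].
\]
For the ETH and the SCETH, write $\Phi_a=(\varphi_1,\varphi_2)$. Then
\[
\p_\xi u_0=(1-\sigma)\frac{\varphi_1'\,\sigma^{-1}\varphi_2-\varphi_2'\,\sigma^{-1}\varphi_1}{\Delta},\qquad
\frac{\p_\xi u_{-1}}{u_{-1}}=(1-\sigma^{-1})\frac{\varphi_1\varphi_2'-\varphi_2\varphi_1'}{u_{-1}\Delta},
\]
where $\Delta=\varphi_1\sigma^{-1}\varphi_2-\varphi_2\sigma^{-1}\varphi_1$ and everything is evaluated at $\la=a$. For $a=0$ this is the mode $p=-2$.

\begin{proposition}\label{prop:new}
If $\xi$ has a pole at $a\in S$, then $\p_\xi L$ is not determined by $P$, $\bar P$ and the times. In particular it is nonzero, and it is not a combination of the flows \eqref{old} and the flows with polynomial $\xi$.
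\end{proposition}

\begin{proof}
Work at zero times, and let $\xi=c(\la-a)^{-r}+\cdots$ with $c\ne0$, $r\ge1$. Replace $\Phi_a$ by $\Phi_ag$, where $g=I+(\la-a)^rC$ and $C$ is a constant matrix. This leaves $P,\bar P$ unchanged. Extend $g$ by the identity to the other blocks. Right multiplication by $g$ preserves $H_-$, and
\[
X_\xi(\Psi g)=(X_\xi\Psi+\Psi h)g,\qquad h=\xi g'g^{-1}.
\]
Here $h$ is supported in $\Gamma_a$ and has principal part $rc(\la-a)^{-1}C$. Hence
\[
\pi(\Psi h)=\Psi h-rc(\la-a)^{-1}B\Psi,
\]
where $B=\sum_{-m\le i<k}B_i\La^i$ satisfies $B\phi_a=\phi_aC$. By \eqref{dL}, the resulting change $\delta$ of $\p_\xi L$ satisfies $\delta\cdot(L-a)=rc[B,L]$. It suffices to find an example over $\C$ with $[B,L]\ne0$.

Take $L=(\La^k+u\La^{-m})I$, where $u\in\C^\times$ is such that $\zeta^k+u\zeta^{-m}=a$ has $n$ distinct roots $\zeta_i$. We may take $\phi_a=(\zeta_1^{x/\ep}I,\dots,\zeta_n^{x/\ep}I)$. Since $n>k$, we can order the roots so that $\rho=\zeta_1/\zeta_2$ has $\rho^k\ne1$. Choose $C$ with $\phi_aC=(0,\zeta_1^{x/\ep}I,0,\dots,0)$. Then $B=\rho^{x/\ep}\tilde B$, where $\tilde B\ne0$ is scalar with constant coefficients. Finally,
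\[
[B,L]=\rho^{x/\ep}\tilde B\big((1-\rho^k)\La^k+u(1-\rho^{-m})\La^{-m}\big)\ne0.\qedhere
\]
\end{proof}

\section{Virasoro action on tau-functions of the CETH}

We first recall the multicomponent boson--fermion correspondence \cite{BtK,KvdL}. Put $\cR=R[[x_b]]$. In this section $H$ has coefficients in $\cR$. The Fock space consists of families $\tau=(\tau_\alpha)_{\alpha\in\Z^\Gamma}$ with $\tau_\alpha\in\cR[[t]]$. Let $e_\ga$ be the basis of $\Z^\Gamma$, and let $\alpha_\ga$ also denote multiplication by $\alpha_\ga$. Let $Q_\ga$ translate by $e_\ga$, with the usual signs making distinct $Q_\ga$ anticommute. Set
\begin{align*}
J_\ga(z)&=\sum_{j\ge1}jt_{\ga,j}z^{j-1}+\frac{\alpha_\ga}z+\sum_{j\ge1}z^{-j-1}\p_{t_{\ga,j}},\\
\psi^\pm_\ga(z)&=Q_\ga^{\pm1}z^{\pm\alpha_\ga}\exp\Big(\pm\sum_{j\ge1} t_{\ga,j}z^j\Big)\exp\Big(\mp\sum_{j\ge1}\frac{z^{-j}}j\p_{t_{\ga,j}}\Big).
\end{align*}
Write $\Res$ for the coefficient of $z^{-1}$. Equip $H$ with the pairing $\sum_\ga\Res f_\ga g_\ga$, and put $\psi^\pm(f)=\sum_\ga\Res f_\ga\psi_\ga^\pm$. We use three standard facts.

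\smallskip\noindent(F1) Let $X=v\p_z+\frac12v_z+h$ with $v,h$ diagonal, and let $X^*$ be its adjoint. Put $\hat X=\sum_\ga\Res(\frac12v_\ga{:}J_\ga^2{:}+h_\ga J_\ga)$. Then
\[
[\hat X,\psi^-(f)]=-\psi^-(Xf),\qquad [\hat X,\psi^+(f)]=\psi^+(X^*f).
\]

\noindent(F2) In each component, $K(v)=\frac12\Res v\,{:}J^2{:}$ satisfies
\[
[K(v),K(w)]=K(v_zw-vw_z)+\tfrac1{12}\Res v_{zzz}w .
\]
This remains true if a scalar series is added to $J$.

\smallskip\noindent(F3) Let $V$ be a submodule with $H=V\oplus H_-$. The vectors killed by $\psi^-(V)$ and $\psi^+(V^\perp)$ form a free $\cR$-module of rank one. It has a generator $\tau^V$ with $\tau^V_0|_{t=0}=1$. For any generator $\tau$ and $i\in\Gamma_+$, the row of $e^{-T}V$ with polynomial part $e_i$ has entries
\begin{equation}\label{Sato}
\Psi_{i\ga}=\pm z^{\delta_{i\ga}-1}\frac{\tau_{e_i-e_\ga}(t-[z^{-1}]_\ga)}{\tau_0(t)} .
\end{equation}
Here $[z^{-1}]_\ga$ shifts $t_{\ga,j}$ by $z^{-j}/j$. The sign depends only on $i,\ga$, and is $+$ for $i=\ga$.

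\smallskip
These facts are usually stated over $\C$, but they hold over $\cR$. The first two are identities between modes. For (F3), $V$ is the graph of a map $H_+\to H_-$, and $\tau^V$ arises from the vacuum by the exponential of the corresponding bilinear in creation operators. Conjugation by this exponential reduces the rank one statement to $V=H_+$. The row $((\psi^+_\ga(z)\tau)_{e_i})_\ga$ is orthogonal to $V^\perp$, which gives \eqref{Sato}.

For a solution of the CETH put $V=e^{(Y-x)\p_x}W(0)$, so that $W=e^{-T}V$. Let
\[
Q=\pm\prod_{\ga\in\Gamma_+}Q_\ga\prod_{\ga\in\Gamma_-}Q_\ga^{-1}\cdot(-1)^{\sum_{\ga\in\Gamma_+\cup\Gamma_-}\alpha_\ga},
\]
with a fixed overall sign. The definitions give
\begin{equation}\label{Q}
Q\psi^\mp(f)Q^{-1}=\psi^\mp(z^{\pm\kappa}f),\qquad Q\alpha_\ga Q^{-1}=\alpha_\ga-\kappa_\ga .
\end{equation}

\begin{definition}
A \emph{tau-function} of the solution is a vector $\tau=h\tau^V$, with $h\in\cR^\times$, such that $Q\sigma\tau=\tau$.
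\end{definition}

\begin{proposition}
Every solution of the CETH has a tau-function. It is unique up to an $\ep$-periodic unit of $\cR$, and it gives $\Psi$ by \eqref{Sato}.
\end{proposition}

\begin{proof}
Since $\La V=V$, \eqref{Q} shows that $Q\sigma$ maps the rank one module in (F3) onto itself. So $Q\sigma\tau^V=h_0\tau^V$ for a unit $h_0$, and we must solve $\sigma(h)h_0=h$. At $x_b=0$ this is the second equation of \eqref{diffeq}. After taking logarithms, the higher Taylor coefficients obey the first. The quotient of two solutions is periodic.
\end{proof}

For $N=1$ and a suitable sign of $Q$, \eqref{Sato} contains the usual formulas
\[
\bP=\frac{\tau_0(x,t-[z^{-1}]_+)}{\tau_0(x,t)},\qquad
\bar\bP=\frac{\tau_0(x+\ep,t-[z^{-1}]_-)}{\tau_0(x,t)}.
\]
Thus $\tau_0$ is the $A$-valued tau-function attached to the dressing operators, as in \cite{BW,Li}.

Expand $\xi Y'=g_0+\sum_bg_b\,b$ in partial fractions, and put
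\[
\cD_\xi=g_0\p_x+\sum_bg_b\p_{x_b},\qquad\text{so that}\quad \cD_\xi Y=\xi Y'.
\]
Let $\xi_1$ be the coefficient of $\la$ in the expansion of $\xi$ at infinity, and put
\[
c(\xi)=\frac N{24}\Big(k-\frac1k+m-\frac1m\Big)\xi_1 .
\]
Our operators are
\begin{equation}\label{LL}
\bL_\xi=\frac12\sum_{\ga\in\Gamma}\Res v^\xi_\ga\,{:}\tilde J_\ga^{\,2}{:}+\cD_\xi+c(\xi),\qquad
\tilde J_\ga=J_\ga+\frac{\kappa_\ga Y}{\ep z}.
\end{equation}
They act on each $\tau_\alpha$ separately. Every Taylor coefficient of $\bL_\xi\tau_\alpha$ is a finite sum.

\begin{theorem}\label{thm:tau}
Let $\xi,\eta\in A\otimes\cO$. If $\tau$ is a tau-function of $\Psi$, then $\tau+s\bL_\xi\tau$ is a tau-function of $\Psi+s\p_\xi\Psi$. In this sense $\p_\xi\tau=\bL_\xi\tau$. Moreover,
\begin{equation}\label{LLcomm}
[\bL_\xi,\bL_\eta]=\bL_{\xi'\eta-\xi\eta'} .
\end{equation}
\end{theorem}

\begin{proof}
The deformed solution corresponds to
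\[
V_s=e^{(Y-x)\p_x}(1-sX_\xi)W(0)=(1-sX^Y+s\xi Y'\p_x)V,
\]
where $X^Y=v\p_z+\frac12v_z+\kappa Yv/(\ep z)$ is $\cR$-linear. The $\cR$-module $V$ is stable under each $\p_{x_b}-b\p_x$, because this operator is the conjugate of $\p_{x_b}$ by $e^{(Y-x)\p_x}$. So $V$ is stable under $\cD_\xi-\xi Y'\p_x$, and
\[
V_s=(1-sX^Y+s\cD_\xi)V,\qquad V_s^\perp=(1+s(X^Y)^*+s\cD_\xi)V^\perp .
\]
Since $\cD_\xi$ is a derivation of $\cR$, we have $[\cD_\xi,\psi^\pm(f)]=\psi^\pm(\cD_\xi f)$. Also $\bL_\xi-\hat X^Y-\cD_\xi$ is multiplication by an element of $\cR$. By (F1), conjugation by $1+s\bL_\xi$ therefore carries $\psi^-(V)$ to $\psi^-(V_s)$ and $\psi^+(V^\perp)$ to $\psi^+(V_s^\perp)$. By (F3), $(1+s\bL_\xi)\tau$ is a unit multiple of $\tau^{V_s}$.

Conjugation by $Q\sigma$ sends $\alpha_\ga$ to $\alpha_\ga-\kappa_\ga$ and $Y$ to $Y+\ep$, so it fixes $\tilde J_\ga$. It also fixes $\cD_\xi$, since $Y'$ does not involve $x$. Hence $\bL_\xi$ commutes with $Q\sigma$, which proves the first assertion.

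Denote the first sum in \eqref{LL} by $K_\xi$, and put $\zeta=\xi'\eta-\xi\eta'$. Acting on $Y$ shows that $[\cD_\xi,\cD_\eta]=\cD_\zeta$. The expression
\[
[\cD_\xi,K_\eta]=\sum_\ga\Res v_\ga^\xi v_\ga^\eta\,\frac{\kappa_\ga Y_z}{\ep z}\,\tilde J_\ga
\]
is symmetric in $\xi,\eta$, so the mixed terms cancel. By (F2),
\[
[\bL_\xi,\bL_\eta]=K_\zeta+\cD_\zeta+\frac1{12}\sum_\ga\Res (v_\ga^\xi)_{zzz}\,v_\ga^\eta .
\]
Let $\theta$ be the coefficient of $\la^{-1}$ in the expansion of $\xi'''\eta$ at infinity. For $\la=z^k$, $\xi=\la^{p+1}$ and $\eta=\la^{q+1}$, we find
\[
\Res v^\xi_{zzz}v^\eta=\big(k(p^3-p)+(k-k^{-1})p\big)\delta_{p+q,0}.
\]
So in general each $\ga\in\Gamma_+$ contributes $k\theta+\frac12(k-k^{-1})\zeta_1$ to the sum. The same holds for $\Gamma_-$ with $m$ in place of $k$. The computation with $\la-a=z^{-1}$ shows that each $\ga\in\Gamma_a$ contributes $-\Res_{\la=a}\xi'''\eta\,d\la$. The last term is therefore
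\[
c(\zeta)+\frac{nN}{12}\Big(\theta-\sum_{a\in S}\Res_{\la=a}\xi'''\eta\,d\la\Big).
\]
The bracket vanishes by the residue theorem, and \eqref{LLcomm} follows.
\end{proof}

\subsection{The Virasoro operators}
Take $S=\{0\}$ and write $Y=\sum_{j\in\Z}x_j\la^j$, with $x_0=x$. Put $k_\ga=k,m,-1$ on $\Gamma_+,\Gamma_-,\Gamma_0$, so that $\la=z^{k_\ga}$. The modes of $\tilde J_\ga=\sum a_{\ga,i}z^{-i-1}$ are
\[
a_{\ga,i}=J_{\ga,i}+\frac{\kappa_\ga}\ep x_{-i/k_\ga},\qquad
J_{\ga,j}=\p_{t_{\ga,j}},\quad J_{\ga,0}=\alpha_\ga,\quad J_{\ga,-j}=jt_{\ga,j}\quad(j\ge1),
\]
where $x_j=0$ for $j\notin\Z$. For every $p\in\Z$, the operator $\bL_p:=\bL_{\la^{p+1}}$ is
\begin{equation}\label{Lp}
\bL_p=\sum_{\ga\in\Gamma}\frac1{2k_\ga}\sum_{i\in\Z}{:}a_{\ga,i}\,a_{\ga,k_\ga p-i}{:}
+\sum_{j\in\Z}jx_j\p_{x_{j+p}}+\delta_{p,0}\,c(\la).
\end{equation}
By Theorem \ref{thm:tau},
\[
[\bL_p,\bL_q]=(p-q)\bL_{p+q}\qquad\text{for all }p,q\in\Z .
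\]
For the SCETH, the operators $\bL_p$ and $g\bL_p$ span two commuting copies of the centerless Virasoro algebra.

Let $p\ge-1$ and $\alpha=0$. Every term of \eqref{Lp} that differentiates in a negative time then has a negative time as a factor. So $\bL_p$ restricts to zero negative times, where it becomes the operator for $S=\emptyset$.

Suppose further that $k=m=N=1$, and that $\tau_0$ depends on $t_{\pm,j}$ only through $t_j=t_{+,j}-t_{-,j}$. With $\p_j=\p_{t_j}$ for $j\ge1$ and $\p_j=0$ otherwise, the restriction is
\begin{align*}
\sum_{i=1}^{p-1}\p_i\p_{p-i}&+\sum_{j\ge1}j\big(t_j\p_{j+p}+x_j\p_{x_{j+p}}\big)+\frac2\ep\sum_{j\ge0}x_j\p_{j+p}\\
&+\delta_{p,0}\frac{x^2}{\ep^2}+\delta_{p,-1}\Big(\frac{xt_1}\ep+\frac{2xx_1}{\ep^2}\Big).
\end{align*}
Substitute $x_j=t^{1,j}/j!$ and $t_j=(t^{2,j-1}-2c_jt^{1,j})/(\ep\,j!)$, where $c_j=\sum_{i=1}^j1/i$. The result is the operator $L_p$ of Dubrovin and Zhang \cite{DZ}.

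\section{Necessity of the new times}

Now let $S=\emptyset$, $A=\C$ and $\alpha=0$. The operators $\bL_p$, $p\ge-1$, act on functions of the $x_j$ $(j\ge0)$ and the $t_{\ga,j}$ $(\ga\in\Gamma_\pm)$. All these variables are independent. For $N=1$ this is the situation before the reduction of \cite{BW}.

Call an operator \emph{quadratic} if it is a possibly infinite linear combination of monomials of degree at most two in these variables and their derivatives. The coefficients may depend on $x$.

\begin{theorem}\label{thm:nogo}
There is no quadratic operator $\bL_{-2}$ such that
\[
[\bL_1,\bL_{-2}]=3\bL_{-1},\qquad [\bL_2,\bL_{-2}]=4\bL_0+\mathrm{const}.
\]
Hence the $\bL_p$, $p\ge-1$, do not extend by quadratic operators to a representation of the Virasoro algebra of any central charge.
\end{theorem}

\begin{proof}
We have $[\bL_p,x_j]=(j-p)x_{j-p}$ for $j\ge p$, and $[\bL_p,x_j]=0$ for $j<p$. In particular $\bL_1$ and $\bL_2$ commute with $x_1$ and with functions of $x$.

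Suppose that $\bL_{-2}$ exists. Then $w=[\bL_{-2},x_1]$ has degree at most one, and the Jacobi identity gives
\begin{equation}\label{w}
[\bL_1,w]=3[\bL_{-1},x_1]=6x_2,\qquad [\bL_2,w]=4[\bL_0,x_1]=4x_1 .
\end{equation}
Give $x_j$ weight $j$ and $t_{\ga,j}$ weight $j/k_\ga$, and give the derivatives the opposite weights. Then $\bL_p$ has weight $-p$. So \eqref{w} also holds for the weight $3$ part of $w$, which has the form
\[
w_3=\beta x_3+\sum_\ga\beta_\ga t_{\ga,3k_\ga}.
\]
From \eqref{Lp},
\[
[\bL_1,t_{\ga,3k_\ga}]=2t_{\ga,2k_\ga}+\frac{\kappa_\ga}{\ep k_\ga}x_2 .
\]
The first equation of \eqref{w} forces $\beta_\ga=0$ for all $\ga$, and then $\beta=3$. But $[\bL_2,3x_3]=3x_1$, contradicting the second equation.
\end{proof}

The same proof applies after the reduction. It also applies if multiples of $J_{\ga,k_\ga p}$ are added to $\bL_p$, or multiplication operators are added to $\bL_0$ and $\bL_{-1}$. This covers the difference of normalization from \cite{BW} noted in Section 4. We make no claim about operators of higher degree, or about coefficients that are singular in the times.

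The question of \cite{BW} thus has the following answer. Within the quadratic operators, the class to which the known Virasoro operators belong, there is no extension in the original times. Once the negative times are adjoined, the operators \eqref{Lp} give an extension to all $p\in\Z$, and each of them is a symmetry.

\end{document}
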